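\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The constant in Grothendieck's inequality for JB$^*$-triples]{Grothendieck's inequality for JB$^*$-triples: the optimal constant lies strictly between $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is a constant $G<3$ such that every bounded bilinear form $V$ on the product of two JB$^*$-triples $E$ and $F$ satisfies
$$|V(x,y)|\le G\,\|V\|\,\|x\|_\varphi\,\|y\|_\psi\qquad(x\in E,\ y\in F)$$
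for suitable norm-one functionals $\varphi\in E^*$ and $\psi\in F^*$. The published bounds are $8(1+2\sqrt3)+\varepsilon$ for JB$^*$-triples and $4$ for C$^*$-algebras. We also prove that the optimal constant is strictly greater than $2$, the value suggested by Haagerup's inequality. This happens already for an algebra of matrix-valued functions.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality dominates a bounded bilinear form on two $C(K)$-spaces by the $L^2$-norms of two probability measures. Pisier \cite{Pi78} and Haagerup \cite{Ha} extended it to C$^*$-algebras. In Haagerup's version, for each bounded bilinear form $V$ there are four states such that
\begin{equation}\label{eq:Ha}
|V(x,y)|\le 2\|V\|\Big(\frac{f_1(x^*x)+f_2(xx^*)}2\Big)^{1/2}\Big(\frac{g_1(y^*y)+g_2(yy^*)}2\Big)^{1/2}.
\end{equation}
The constant $2$ is optimal by a theorem of Haagerup and Itoh \cite{HI}.

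A JB$^*$-triple has no states, but Barton and Friedman \cite{BF} attached a pre-Hilbertian seminorm $\|\cdot\|_\varphi$ to each of its functionals. They asserted that every bounded bilinear form on a product $E\times F$ of JB$^*$-triples satisfies
\begin{equation}\label{eq:BF}
|V(x,y)|\le G\,\|V\|\,\|x\|_\varphi\,\|y\|_\psi\qquad(x\in E,\ y\in F)
\end{equation}
for some norm-one functionals $\varphi,\psi$, with a universal $G\in[2,3+2\sqrt2]$. Peralta and Rodr\'{\i}guez-Palacios \cite{PR} pointed out a gap in the proof and obtained a version with two functionals on each side. The original statement became known as the Barton--Friedman conjecture. Hamhalter, Kalenda, Peralta and Pfitzner proved it for every $G>8(1+2\sqrt3)\approx35.7$ in \cite[Theorem 1.1]{HKPP}. For C$^*$-algebras, averaging the states in \eqref{eq:Ha} gives $G=4$. Our first result improves both constants.

\begin{thm}\label{t:upper}
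There is a constant $G<3$ with the following property. For any nonzero JB$^*$-triples $E,F$ and any bounded bilinear form $V:E\times F\to\C$, there are norm-one functionals $\varphi\in E^*$ and $\psi\in F^*$ satisfying \eqref{eq:BF}.
\end{thm}

The natural candidate for the optimal constant is $2$. It is the constant in \eqref{eq:Ha}, and it is forced by the inner product of a Hilbert space. Moreover, Kalenda, Peralta and Pfitzner \cite{KPP} showed that the little Grothendieck inequality $\|Tx\|\le K\|T\|\|x\|_\varphi$, for operators from a JB$^*$-algebra into a Hilbert space, holds for all $K>\sqrt2$. So every $G>2$ works for positive semi-definite sesquilinear forms on C$^*$-algebras. For general forms this is false.

\begin{thm}\label{t:lower}
There are a number $G>2$, a von Neumann algebra $W=L^\infty(\Omega,M_d)$ and a separately weak$^*$-continuous bilinear form $V$ on $W\times W$ such that \eqref{eq:BF} fails for every pair of norm-one functionals $\varphi,\psi\in W^*$.
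\end{thm}

Both theorems will be proved in Section~\ref{s:proofs}. We do not determine the exact value of the optimal constant.

Section~\ref{s:max} contains a maximum principle which produces the controlling functionals. In Section~\ref{s:haagerup} we associate a number $\kappa\le2$ with each hermitian form of norm at most one, and we obtain the bound $1+\kappa$. Section~\ref{s:near} gives the bound $2.9$ when $\kappa$ is close to $2$. Section~\ref{s:example}, which is independent of the preceding three, contains the construction for Theorem~\ref{t:lower}.

\subsection{Notation and background}

We refer to \cite{Chu} and \cite[Section 1.1]{HKPP} for the basic theory. Throughout, $Z$ is a JB$^*$-triple, $M=Z^{**}$, and $B_M$ is the closed unit ball of $M$. The triple product of $M$ is contractive and separately weak$^*$-continuous. We write $L(a,b)x=\{a,b,x\}$ and $Q(a)x=\{a,x,a\}$. The Jordan identity reads
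\begin{equation}\label{eq:jordan}
[L(a,b),L(c,d)]=L(\{a,b,c\},d)-L(c,\{b,a,d\}).
\end{equation}
The Peirce projections $P_j(u)$ of a tripotent $u$ are contractive, and $L(u,u)=P_2(u)+\frac12P_1(u)$. The range $M_2(u)$ of $P_2(u)$ is a JBW$^*$-algebra with unit $u$.

We say that $z\in B_M$ \emph{norms} $\varphi\in M_*=Z^*$ if $\varphi(z)=\|\varphi\|$. Then $\|x\|_\varphi^2=\varphi\{x,x,z\}$ defines a pre-Hilbertian seminorm on $M$ which does not depend on $z$ \cite[Proposition 1.2]{BF}. We do not require $\|\varphi\|=1$. Clearly
\begin{equation}\label{eq:add}
\|\cdot\|_{\varphi}^2+\|\cdot\|_{\psi}^2=\|\cdot\|_{\varphi+\psi}^2\quad\text{if one element norms both $\varphi$ and $\psi$.}
\end{equation}
Each $x\in M$ has a range tripotent $r(x)$, and $x$ is positive in $M_2(r(x))$ \cite{ER}. If $x$ norms $\varphi$, then $x=s(\varphi)+P_0(s(\varphi))x$, where $s(\varphi)$ is the support tripotent (see \cite[Section 2]{KPP}). Hence $r(x)$ norms $\varphi$ as well.

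A \emph{state} of the Banach algebra $\mathcal B(Z)$ is a functional $\omega$ with $\omega(I)=\|\omega\|=1$. We write $D\ge0$ if $\omega(D)\ge0$ for all states. In this case $\|D\|=\max_\omega\omega(D)$ by Sinclair's theorem \cite[\S26]{BD}. We have $L(a,a)\ge0$ for every $a$. The same applies to $M$.

For a hermitian sesquilinear form $b$ we abbreviate $b(x)=b(x,x)$, and $\|b\|$ is its norm as a form in two variables. Inequalities between forms refer to the values $b(x)$. A form on $M$ will be called \emph{regular} if $b(x,y)=\ip{AJx}{Jy}$, where $J$ is a weak$^*$-to-weak continuous operator into a Hilbert space and $A$ is bounded and self-adjoint. Regular forms constitute a real vector space, which contains $\|\cdot\|_\varphi^2$ for $\varphi\in M_*$.

\subsection{Functional calculus and automorphisms of the ball}

The closed subtriple generated by $x\in Z$ is isomorphic to $C_0(S_x)$, where $S_x\subset(0,\|x\|]$ and $x$ corresponds to the identity function \cite{Ka}. Passing to biduals defines $f(x)\in M$ for bounded Borel functions $f$. We write $x^{[z]}$ when $f(t)=t^z$. It is a standard fact that
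\begin{equation}\label{eq:calc}
L(f(x),g(x))\text{ depends only on $f\bar g$, and does so linearly.}
\end{equation}
Indeed, put $L_{m,n}=L(x^{[m]},x^{[n]})$ for odd $m,n$. Computing $[L_{1,1},L_{m,n}]$ by \eqref{eq:jordan} in both orders gives $L_{m+2,n}-L_{m,n+2}=L_{1,m+n+1}-L_{m+n+1,1}$. Summation over all $m,n$ with a fixed sum shows that both sides vanish. Thus $L((pf)(x),g(x))=L(f(x),(\bar pg)(x))$ for odd polynomials $f,g$ and even polynomials $p$. This extends to bounded Borel functions by density and separate weak$^*$-continuity.

We need two consequences of Kaup's description of the automorphisms of the open unit ball \cite{Ka}. First, for $\eta\in M$ the vector field $x\mapsto\eta-Q(x)\eta$ is complete on the open ball. Its integral curves satisfy $x''=-2\{x,\eta,x'\}$ and $\|x'''\|\le16\|\eta\|^3$. Taylor's formula therefore gives
\begin{equation}\label{eq:flow}
\big\|x+\eta-Q(x)\eta-\{\eta,\eta,x\}+\{x,\eta,Q(x)\eta\}\big\|\le1+3\|\eta\|^3\qquad(x\in B_M).
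\end{equation}
Second, let $u$ be a tripotent and let $\alpha,\beta>0$ satisfy $\alpha^2+\beta^2=1$. The M\"obius transformation $g$ associated with $\alpha u$ is a holomorphic self-map of the open ball, and its derivative at $0$ is the square root of the Bergman operator of $\alpha u$. That is,
\begin{equation}\label{eq:moebius}
g(0)=\alpha u,\qquad g'(0)=\beta^2P_2(u)+\beta P_1(u)+P_0(u).
\end{equation}

\section{A maximum principle}\label{s:max}

Barton and Friedman \cite{BF} obtained their functional from a point where an operator attains its norm, and a perturbation was used in \cite{PR} to create such a point. We use the same two ideas for forms which may be indefinite. We take the perturbation to be positive, so that it can be discarded afterwards.

\begin{lemma}\label{l:max}
Let $\Phi$ be a regular form on $M\oplus^{\ell_\infty}M$, and write $\Phi[x,z]$ for its value at the vector $(x,z)$. Given $\varepsilon>0$, there are $x,z\in B_M$ and $\varphi_1,\varphi_2\in M_*$, normed by $x$ and $z$ respectively, such that $\|\varphi_1\|+\|\varphi_2\|\le\Phi[x,z]+\varepsilon$ and
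$$\Phi[\xi,-Q(z)\eta]+\Phi[-Q(x)\xi,\eta]\le2\|\xi\|_{\varphi_1}^2+2\|\eta\|_{\varphi_2}^2\qquad(\xi,\eta\in M).$$
\end{lemma}

\begin{proof}
Write $\Phi=\ip{AJ\cdot}{J\cdot}$ with $\|J\|\le1$. The set $K=J(B_M\times B_M)$ is weakly compact. Hence $\{hh^*:h\in K\}$ is a closed bounded subset of the real Hilbert space of self-adjoint Hilbert--Schmidt operators. The function $hh^*\mapsto\ip{(A+\frac\varepsilon2)h}h$ is bounded on this set. It is also continuous, since the trace norm and the Hilbert--Schmidt norm are equivalent on operators of rank at most two.

By Stegall's variational principle \cite{St}, a bounded continuous real function on a nonempty closed bounded subset of a Hilbert space attains its maximum after the addition of a suitable linear functional of arbitrarily small norm. So there is a self-adjoint $A_1$ with $\|A_1\|\le\varepsilon/2$ such that
$$\Psi=\ip{(A+\tfrac\varepsilon2+A_1)J\cdot}{J\cdot}$$
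attains its maximum over $B_M\times B_M$ at some $p=(x,z)$. Note that $\Phi\le\Psi\le\Phi+\varepsilon\|\cdot\|^2$.

Let $(\varphi_1,\varphi_2)$ be the functional $\Psi(\cdot,p)$. Differentiation along segments starting at $p$ shows that $p$ norms it. Thus $x$ norms $\varphi_1$, $z$ norms $\varphi_2$, and $\|\varphi_1\|+\|\varphi_2\|=\Psi(p)$.

Apply \eqref{eq:flow} at $p$ with the increment $t(\zeta\xi,\bar\zeta\eta)$, where $t>0$ and $|\zeta|=1$. We get the element
$$p+t\zeta(\xi,-Q(z)\eta)+t\bar\zeta(-Q(x)\xi,\eta)-t^2(\{\xi,\xi,x\},\{\eta,\eta,z\})+t^2(\bar\zeta^2a,\zeta^2a'),$$
where $a,a'$ do not depend on $t$ or $\zeta$. Its norm is at most $1+O(t^3)$, so the value of $\Psi$ at it is at most $\Psi(p)+O(t^3)$. Average over $\zeta$, divide by $t^2$ and let $t\to0$. This gives the required inequality for $\Psi$, and hence for $\Phi$.
\end{proof}

The next lemma will allow us to combine several functionals by means of \eqref{eq:add}. It is related to \cite[Proposition 3.2]{HKPP}.

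\begin{lemma}\label{l:Q}
Let $x\in B_M$ and $\chi\in M_*$. There is $\tilde\chi\in M_*$, normed by $r(x)$, such that $\|\tilde\chi\|=\|x\|_\chi^2$ and $\|Q(x)\xi\|_\chi^2\le2\|\xi\|_{\tilde\chi}^2$ for all $\xi\in M$.
\end{lemma}

\begin{proof}
Put $r=r(x)$ and work in the JBW$^*$-algebra $N=M_2(r)$. Let $e$ norm $\chi$, and define $\lambda(a)=\chi\{a,r,e\}$ for $a\in N$. If $a$ is self-adjoint, then \eqref{eq:jordan} applied to $[L(a,r),L(a,r)]$ gives $L(a^2,r)=L(a,a)$. Hence $\lambda(a^2)=\|a\|_\chi^2$, and $\lambda$ is positive.

The quadratic operator $U_x=Q(x)Q(r)$ is positive on $N$. So $\tilde\chi=\lambda\circ U_x\circ P_2(r)$ is normed by $r$, and $\|\tilde\chi\|=\lambda(x^2)=\|x\|^2_\chi$. For self-adjoint $a$, the fundamental formula gives $(U_xa)^2=U_xU_a(x^2)\le U_x(a^2)$. Write $P_2(r)\xi=a+ia'$ with $a,a'$ self-adjoint. By the Peirce rules, $Q(x)\xi=U_xa-iU_xa'$, and the Peirce components of $\xi$ are orthogonal for $\|\cdot\|_{\tilde\chi}$. Therefore
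$$\|Q(x)\xi\|_\chi^2\le2\lambda\big((U_xa)^2+(U_xa')^2\big)\le2\tilde\chi(a^2+a'^2)=2\|P_2(r)\xi\|_{\tilde\chi}^2\le2\|\xi\|_{\tilde\chi}^2.\qedhere$$
\end{proof}

\section{Hermitian forms and a first estimate}\label{s:haagerup}

In this section and the next, $b$ is a hermitian form on $Z$ with $\|b\|\le1$. Call a finite family $(x_j)$ in $Z$ \emph{admissible} if $\|\sum_jL(x_j,x_j)\|\le1$, and set
$$\kappa=\kappa(b)=\sup\Big\{\Big|\sum_jb(x_j,y_j)\Big|:(x_j),(y_j)\text{ admissible}\Big\}.$$
Let $\overline Z$ be $Z$ with the conjugate scalar multiplication. It is a JB$^*$-triple with the same seminorms, and $b$ is bilinear on $Z\times\overline Z$. So $\kappa$ is finite by \cite[Theorem 1.1]{HKPP}.

\begin{lemma}\label{l:state}
There is a state $\omega$ of $\mathcal B(Z)$ such that the positive form $q(x,y)=\omega(L(x,y))$ satisfies $|b(x,y)|\le\kappa\, q(x)^{1/2}q(y)^{1/2}$.
\end{lemma}

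\begin{proof}
As $(x_j),(y_j)$ run through all finite families, the functions
$$(\omega_1,\omega_2)\mapsto\sum_j\big(\kappa\,\omega_1(L(x_j,x_j))+\kappa\,\omega_2(L(y_j,y_j))-2\Re b(x_j,y_j)\big)$$
form a convex cone of continuous affine functions on the compact convex set of pairs of states. Each has a nonnegative maximum. By the Hahn--Banach theorem they are all nonnegative at one pair $(\omega_1,\omega_2)$. Since $b$ is hermitian, the same holds at $(\omega_2,\omega_1)$. Take $\omega=\frac12(\omega_1+\omega_2)$ and use homogeneity.
\end{proof}

Thus $q=\ip{J\cdot}{J\cdot}$ and $b=\ip{AJ\cdot}{J\cdot}$, where $J$ is a contraction into a Hilbert space and $A$ is self-adjoint with $\|A\|\le\kappa$. Using $J^{**}$, we extend $q$ and $b$ to regular forms on $M$. Their norms remain at most $1$, and the inequality of Lemma~\ref{l:state} persists. By \eqref{eq:calc}, for each $x\in Z$ there is a finite positive measure $\mu_x$ on $S_x$ with $q(f(x))=\int|f|^2\,d\mu_x$ for $f\in C_0(S_x)$. Taking bitransposes, we get the same formula for bounded Borel $f$.

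The next lemma adapts Haagerup's fourth moment argument \cite{Ha} to triples. The use of interpolation in this context goes back to \cite{Pi78}, and fourth roots of unity are used as in \cite{NRV}.

\begin{lemma}\label{l:moments}
Let $(x_j),(y_j)$ be admissible. Put $X=\sum\epsilon_jx_j$ and $Y=\sum\epsilon_jy_j$, where the $\epsilon_j$ are independent and uniform on $\{\pm1,\pm i\}$. Let $m_k=\E\int t^k\,d\mu_X$ and $m_k'=\E\int t^k\,d\mu_Y$. Then $m_2\le1$, $m_4\le2$ and $m_3\le\sqrt2$, the same bounds hold for $m_k'$, and
$$\Big|\sum_jb(x_j,y_j)\Big|^{3/2}\le\kappa\,(m_3m_3')^{1/2}.$$
Consequently $\kappa\le2$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum L(x_j,x_j)$. Then $m_2=\omega(\Lambda)\le1$ and
$$m_4=\E\,q(\{X,X,X\},X)=2\sum_jq(\Lambda x_j,x_j)-\sum_jq(x_j^{[2]}).$$
The function $f(z)=\sum_jq(e^{iz\Lambda}x_j,x_j)$ is entire, of exponential type at most $1$. For real $z$, the operator $e^{iz\Lambda}$ is a triple automorphism commuting with $\Lambda$, so $\sum_jL(e^{iz\Lambda}x_j,e^{iz\Lambda}x_j)=\Lambda$. By the Cauchy--Schwarz inequality, $|f|\le1$ on the real line. Bernstein's inequality \cite[Chapter 11]{Bo} gives $|f'(0)|\le1$. Hence $m_4\le2$ and $m_3\le(m_2m_4)^{1/2}\le\sqrt2$.

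For fixed values of $X$ and $Y$, the function $z\mapsto b(X^{[z]},Y^{[\bar z]})$ is holomorphic for $\Re z>0$ and bounded by $(\|X\|\|Y\|)^{\Re z}$. Apply the three lines theorem on the strip $\varepsilon\le\Re z\le\frac32$, using Lemma~\ref{l:state} on the right edge, and let $\varepsilon\to0$. We obtain
$$|b(X,Y)|^{3/2}\le\kappa\Big(\int t^3\,d\mu_X\int t^3\,d\mu_Y\Big)^{1/2}.$$
Since $\E\,b(X,Y)=\sum b(x_j,y_j)$, the stated inequality follows from the Jensen and Cauchy--Schwarz inequalities. Taking the supremum gives $\kappa^{3/2}\le\sqrt2\,\kappa$.
\end{proof}

\begin{prop}\label{p:first}
For each $\varepsilon>0$ there is $\varphi\in Z^*$ with $\|\varphi\|\le1+\kappa+\varepsilon$ and $b\le\|\cdot\|_\varphi^2$.
\end{prop}

\begin{proof}
The form $b+\kappa q$ is positive, dominates $2b$, and is at most $1+\kappa$ on $B_M$. Apply Lemma~\ref{l:max} to $\Phi[x,z]=b(x)+\kappa q(x)$ with $\eta=0$, and take $\varphi=\varphi_1$.
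\end{proof}

\section{Forms with $\kappa$ close to $2$}\label{s:near}

If Lemma~\ref{l:moments} is almost sharp, then $b$ almost attains its norm at random tripotents $u,v$ for which $\|\E L(u,u)\|$ is at most slightly above $\frac12$. This leads to a better estimate for $b$, at the price of an error measured in the norm of $M$.

\begin{prop}\label{p:near}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, with the following property. If $\kappa(b)>2-\delta$, then there is a regular form $q_1$ on $M$ with $0\le q_1\le\|\cdot\|^2$ such that
\begin{equation}\label{eq:near}
|b(x,y)|\le\sqrt{2q_1(y)}+\varepsilon\|y\|\qquad(x\in B_M,\ y\in M).
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ with $\theta^{-2}-1<\varepsilon/2$. Below, $o(1)$ denotes a quantity bounded by a function of $\theta$ and $\delta$ which tends to $0$ with $\delta$. All random variables in this proof take finitely many values.

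Choose admissible families with $\sum b(x_j,y_j)>2-\delta$. By Lemma~\ref{l:moments}, $m_3\ge\sqrt2-o(1)$, so
$$\E\int t^2(t-\sqrt2)^2\,d\mu_X=m_4-2\sqrt2\,m_3+2m_2=o(1).$$
The same holds for $Y$. Let $f$ be the indicator function of $[\theta\sqrt2,\infty)$, and consider the tripotents $u=f(X)$ and $v=f(Y)$. Since $|f(t)-t/\sqrt2|\le C_\theta\, t\,|t-\sqrt2|$, both $\E\,q(u-X/\sqrt2)$ and $\E\,q(v-Y/\sqrt2)$ are $o(1)$. By Lemma~\ref{l:state},
\begin{equation}\label{eq:Delta}
\E\Re b(u,v)\ge1-\Delta\quad\text{for some }0<\Delta=o(1).
\end{equation}
By \eqref{eq:calc}, $0\le2\theta^2L(u,u)\le L(X,X)$. As $\E L(X,X)=\sum L(x_j,x_j)$, it follows that
\begin{equation}\label{eq:half}
\|\E L(u,u)\|\le\tfrac12\theta^{-2}.
\end{equation}

We apply the Bishop--Phelps--Bollob\'as theorem \cite[\S16]{BD} to $b(\cdot,u)\in M_*$ and $v\in M$. It gives norm-one elements $\psi\in M_*$ and $v'\in M$ with $\psi(v')=1$, whose distances from $b(\cdot,u)$ and $v$, respectively, are $O((1-\Re b(u,v))^{1/2})$. Put $q_1=\E\|\cdot\|_\psi^2$. Then
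\begin{equation}\label{eq:q1}
\E\Re b(u,\{y,y,v\})\le q_1(y)+O(\sqrt\Delta)\qquad(y\in B_M).
\end{equation}

Fix $y$ with $\|y\|=1$ and put $t=\Delta^{1/3}$, which we may assume to be less than $1$. For $|\zeta|=1$, the element
$$v_\zeta=v-t^2\{y,y,v\}+t\zeta y-t\bar\zeta Q(v)y+t^2\bar\zeta^2\{v,y,Q(v)y\}$$
has norm at most $1+3t^3$ by \eqref{eq:flow}. Let $g$ be as in \eqref{eq:moebius} and let $\|w\|<1$. The function $g(\zeta w)$ involves only nonnegative powers of $\zeta$. Averaging $b(g(\zeta w),v_\zeta)$ over $\zeta$ therefore gives
\begin{equation}\label{eq:avg}
\alpha\Re b\big(u,v-t^2\{y,y,v\}\big)+t\Re b\big((\beta^2P_2(u)+\beta P_1(u)+P_0(u))w,y\big)\le1+3t^3.
\end{equation}
By continuity this holds for all $w\in B_M$ and all $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$.

Let $x\in B_M$. Take $\beta=0$ and $w=P_0(u)x$ in \eqref{eq:avg}. With \eqref{eq:Delta} we get $\E\Re b(P_0(u)x,y)\le O(t)$. Next let $c=\max\{0,\E\Re b(P_1(u)x,y)\}\le1$, and take $\beta=ct$ and $w=P_1(u)x$. Since $1-\alpha=\frac12c^2t^2+O(t^4)$, the estimates \eqref{eq:Delta}, \eqref{eq:q1} and \eqref{eq:avg} give
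$$c^2t^2\le\tfrac12c^2t^2+t^2q_1(y)+O(t^3).$$
Thus $c\le\sqrt{2q_1(y)}+o(1)$.

Finally, $x=L(u,u)x+\frac12P_1(u)x+P_0(u)x$. Take expectations and use \eqref{eq:half}. The number $\gamma=\|b(\cdot,y)\|\le1$ then satisfies
$$\gamma\le\tfrac12\theta^{-2}\gamma+\tfrac12\sqrt{2q_1(y)}+o(1).$$
Hence $\gamma\le\sqrt{2q_1(y)}+(\theta^{-2}-1)+o(1)$, which proves \eqref{eq:near} for small $\delta$.
\end{proof}

The error $\varepsilon\|y\|$ is small only on bounded sets. We deal with it by means of the second variable in Lemma~\ref{l:max}.

\begin{prop}\label{p:second}
There is an absolute constant $\delta>0$ such that, if $\kappa(b)>2-\delta$, then $b\le\|\cdot\|^2_\varphi$ for some $\varphi\in Z^*$ with $\|\varphi\|\le2.9$.
\end{prop}

\begin{proof}
Put $\tau=1/2000$ and $R=10^5$. Let $\delta$ and $q_1$ be given by Proposition~\ref{p:near} for $\varepsilon=\tau/(1+R)$.

By \cite[Theorem 6.1]{HKPP}, for each $K>2$, every weak$^*$-to-weak continuous operator $T$ from $M$ into a Hilbert space satisfies $\|Tx\|\le K\|T\|\|x\|_\psi$ for some norm-one $\psi\in M_*$. The positive regular form $2q+q_1$ has norm at most $3$. So there is $\chi\in M_*$ with $\|\chi\|\le13$ and $2q+q_1\le\|\cdot\|^2_\chi$. In particular, $|b(x,y)|\le\|x\|_\chi\|y\|_\chi$, and the positive form $h=q_1/\sqrt2+\tau\|\cdot\|_\chi^2$ is dominated by $\|\cdot\|^2_\chi$.

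Define a regular form on $M\oplus^{\ell_\infty}M$ by
$$\Phi[x,z]=\Re b(x,y)+h(x)-h(y)+2\tau\|x\|_\chi^2,\qquad\text{where }y=x+Rz.$$
For $x,z\in B_M$, \eqref{eq:near} gives $\Re b(x,y)-q_1(y)/\sqrt2\le1/\sqrt2+\tau$. Hence
$$\Phi[x,z]\le\sqrt2+40\tau-\tau\|y\|_\chi^2.$$
Now let $x,z,\varphi_1,\varphi_2$ be given by Lemma~\ref{l:max}, applied with error $\tau$. Then
$$\|\varphi_1\|+\|\varphi_2\|+\tau\|y\|_\chi^2\le\sqrt2+41\tau<2,$$
and so
$$\|z\|_\chi^2\le R^{-2}\big(2\|x\|_\chi^2+2\|y\|_\chi^2\big)\le5\tau^{-1}R^{-2}.$$

Given $\xi\in M$, put $\xi'=Q(x)\xi$ and $\xi''=Q(z)\xi'$. We use the inequality of Lemma~\ref{l:max} with $\eta=\xi'/R$. Its second term is $\Phi[-\xi',\xi'/R]=h(\xi')+2\tau\|\xi'\|_\chi^2\ge0$. Its first term is
\begin{align*}
\Phi[\xi,-\xi''/R]&=b(\xi)-\Re b(\xi,\xi'')+2\Re h(\xi,\xi'')-h(\xi'')+2\tau\|\xi\|_\chi^2\\
&\ge b(\xi)-3\|\xi\|_\chi\|\xi''\|_\chi-\|\xi''\|_\chi^2+2\tau\|\xi\|_\chi^2\ge b(\xi)-2\tau^{-1}\|\xi''\|_\chi^2.
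\end{align*}
Therefore
$$b(\xi)\le2\|\xi\|_{\varphi_1}^2+2R^{-2}\|\xi'\|_{\varphi_2}^2+2\tau^{-1}\|\xi''\|_\chi^2.$$
Apply Lemma~\ref{l:Q} once to the second term, and twice (first at $z$, then at $x$) to the third. We get $\psi_1,\psi_2\in M_*$, normed by $r(x)$ and independent of $\xi$, with
$$\|\xi'\|_{\varphi_2}^2\le2\|\xi\|_{\psi_1}^2,\quad\|\psi_1\|\le2,\qquad\|\xi''\|_\chi^2\le4\|\xi\|_{\psi_2}^2,\quad\|\psi_2\|\le\|z\|_\chi^2.$$
The tripotent $r(x)$ also norms $\varphi_1$. By \eqref{eq:add}, the functional $\varphi=2\varphi_1+4R^{-2}\psi_1+8\tau^{-1}\psi_2$ satisfies $b\le\|\cdot\|_\varphi^2$, and
$$\|\varphi\|\le2\sqrt2+82\tau+8R^{-2}+40(\tau R)^{-2}<2.9.\qedhere$$
\end{proof}

\section{A form on vector-valued functions}\label{s:example}

We construct an operator $T=(1+\lambda)P-\lambda I$ on $L^2(\Omega,\C^d)$, where $P$ is an orthogonal projection. Operators of this shape were used by Davie and Reeds to bound the classical Grothendieck constants from below (see \cite{Pi12,JM}). Here the range of $P$ is spanned by martingale differences. Each of them is designed to defeat one pair of functionals, and carries a weight which keeps the modulus of every vector in the range away from the constants.

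In this section $d$ is a large integer. The constants $C$ and $c>0$, and those implicit in $O(\cdot)$, are absolute. We write $|\cdot|$ and $\ip\cdot\cdot$ for the norm and inner product of $\C^d$, $\|\cdot\|_p$ for $L^p$-norms, and $(x|y)=\E\ip xy$.

Let $\theta_n,\epsilon_n$ ($n\ge1$) be independent, with $\theta_n$ uniform on the unit sphere of $\C^d$ and $\epsilon_n$ uniform on $\{\pm1\}$. We assume that they generate the $\sigma$-algebra of $\Omega$. Let $\F_n$ be generated by those with index at most $n$.

By a \emph{pair} we mean two random unit vectors $u,v$ in $\C^d$ with $\ip uv\ge0$. The set of pairs is separable for convergence in probability, and those measurable with respect to some $\F_n$ are dense in it. So we can fix $\F_{n-1}$-measurable pairs $(u_n,v_n)$ such that every pair is the limit of a subsequence. Put
$$w_n=\frac{u_n+v_n}{|u_n+v_n|},\qquad\alpha=\frac1{d-\frac23},\qquad S_n=\alpha\big(I-\tfrac23w_nw_n^*\big),$$
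$$g_n=\big(d+2\sqrt d\,\epsilon_n\big)^{1/2}S_n^{1/2}\theta_n.$$
Conditionally on $\F_{n-1}$, the vector $g_n$ has covariance $S_n$, of trace one, and its law is invariant under multiplication by unimodular scalars. Since $\|\ip a{\theta_n}\|_8=O(d^{-1/2})|a|$ for $a\in\C^d$, we have
\begin{equation}\label{eq:g}
\begin{gathered}
|g_n|^2\le2,\qquad\big\||g_n|^2-1\big\|_4=O(d^{-1/2}),\\
\E(|g_n|^4\mid\F_{n-1})\ge1+4/d,\qquad\E(|\ip a{g_n}|^4\mid\F_{n-1})=O(d^{-2})|a|^4.
\end{gathered}
\end{equation}

We now define $\xi_n=\sigma_n^{1/2}g_n$ by induction, with $\F_{n-1}$-measurable weights $\sigma_n$. Let $K_n$ be the span of $\xi_1,\dots,\xi_n$. Let $\R_n$ be the finite-dimensional real space of all sums $\sum_{k\le n}D_k$, where
\begin{equation}\label{eq:Dk}
D_k=\Re\ip{X_k}{\xi_k}+t_k(|\xi_k|^2-\sigma_k),\qquad X_k\in K_{k-1},\ t_k\in\mathbb R.
\end{equation}
Both spaces are zero for $n=0$. At step $n$ we choose $h_n\in\R_{n-1}$ with $\|h_n\|_2^2\le\frac3{2d}$. We let $\tilde h_n$ be its truncation to $[-\frac12,\frac12]$ and set
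$$\sigma_n=\frac{1+\tilde h_n}{\E(1+\tilde h_n)}.$$
Thus $\frac13\le\sigma_n\le3$, $\E\sigma_n=1$, and $(\xi_n)$ is an orthonormal martingale difference sequence.

\begin{lemma}\label{l:est}
For any choice of the functions $h_n$, the following hold uniformly in $n$.
\begin{enumerate}[$(a)$]
\item $\|h\|_4\le C\|h\|_2$ for $h\in\R_n$.
\item $\|\sigma_n-1-h_n\|_2=O(d^{-1})$ and $\|\sigma_n-1\|_4=O(d^{-1/2})$.
\item If $X\in K_n$ and $\|X\|_2=1$, then $\||X|^2-1\|_4=O(d^{-1/2})$, and the $L^2$-distance from $|X|^2-1$ to $\R_n$ is $O(d^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Burkholder's inequality \cite{Bu} implies $\|\sum D_k\|_4^2\le C\sum\|D_k\|_4^2$ for any Hilbert space valued martingale differences. In particular $\|X\|_4\le C\|X\|_2$ on $K_n$. The functions \eqref{eq:Dk} are martingale differences, and the two summands of each are orthogonal. By \eqref{eq:g} and $S_k\ge\frac1{3d}I$,
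\begin{equation}\label{eq:Dest}
\frac cd\big(\|X_k\|_2^2+t_k^2\big)\le\|D_k\|_2^2\le\|D_k\|_4^2\le\frac Cd\big(\|X_k\|_2^2+t_k^2\big).
\end{equation}
A second use of Burkholder's inequality gives $(a)$.

$(b)$ By $(a)$, $\|h_n\|_4=O(d^{-1/2})$. Since $|h_n-\tilde h_n|\le2h_n^2$, we get $\|h_n-\tilde h_n\|_2=O(d^{-1})$. It remains to note that $\E h_n=0$.

$(c)$ Write $X=\sum c_k\xi_k$. Then $|X|^2-1=\sum D_k+\sum|c_k|^2(\sigma_k-1)$, where $D_k$ is given by \eqref{eq:Dk} with $X_k=2\bar c_k\sum_{j<k}c_j\xi_j$ and $t_k=|c_k|^2$. Apply \eqref{eq:Dest} and $(a)$ to the first sum, and $(b)$ to the second.
\end{proof}

\begin{lemma}\label{l:inv}
If $d$ is large enough, the functions $h_n$ can be chosen so that, for all $n$ and all $X,Y\in K_n$,
$$\Delta(X,Y):=\E|X|^2|Y|^2-\alpha\,\E|\ip XY|^2-\big(1+\tfrac1d\big)\|X\|_2^2\|Y\|_2^2\ge0.$$
\end{lemma}

\begin{proof}
Assume the inequality on $K_{n-1}$, and omit the index $n$ from $w_n,S_n,h_n,\sigma_n,\xi_n$.

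\emph{Step 1.} We find $h\in\R_{n-1}$ with $\|h\|_2^2\le\frac3{2d}$ such that
\begin{equation}\label{eq:h}
\E\,h(|X|^2-1)-\frac2{3d}\,\E|\ip Xw|^2\ge\frac{1.01}d\qquad(X\in K_{n-1},\ \|X\|_2=1).
\end{equation}
For $n=1$ there is nothing to prove. In general, by the minimax theorem, it suffices to satisfy each finite convex combination of these inequalities separately. Take weights $p_j$ and unit vectors $X_j\in K_{n-1}$, and put
$$\Gamma=\sum_jp_jX_jX_j^*,\qquad r=\tr\Gamma-1,\qquad\tau=\E\ip{\Gamma w}w.$$
The induction hypothesis gives
$$\|r\|_2^2=\sum_{i,j}p_ip_j\E|X_i|^2|X_j|^2-1\ge\frac1d+\alpha\,\E\tr(\Gamma^2)\ge\frac{1+\tau^2}d.$$
Let $h$ be the orthogonal projection of $r$ onto $\R_{n-1}$, rescaled so that $\|h\|_2^2=\frac3{2d}$. By Lemma~\ref{l:est}$(c)$,
$$d\,\E hr\ge\sqrt{3/2}\,\sqrt{1+\tau^2}-O(d^{-1/2}).$$
Now $1+\frac23\tau\le\sqrt{13/9}\sqrt{1+\tau^2}$ and $\sqrt{3/2}-\sqrt{13/9}>0.02$. Hence $d\,\E hr-\frac23\tau\ge1.01$ once $d$ exceeds an absolute constant, as required.

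\emph{Step 2.} Define $\sigma$ from a function $h$ satisfying \eqref{eq:h}. We claim that, for $X\in K_{n-1}$,
\begin{equation}\label{eq:Theta}
\Theta(X):=\E\sigma\big(|X|^2-\alpha\ip{SX}X\big)-\big(1+\tfrac1d\big)\|X\|_2^2\ge\tfrac23\alpha\,\E\sigma|\ip Xw|^2.
\end{equation}
Let $\|X\|_2=1$. Then $\E\sigma|X|^2=1+\E(\sigma-1)(|X|^2-1)$. By Lemma~\ref{l:est}, the left side of \eqref{eq:Theta} is $\E h(|X|^2-1)-\frac1d+O(d^{-3/2})$, and the right side is $\frac2{3d}\E|\ip Xw|^2+O(d^{-3/2})$. So the claim follows from \eqref{eq:h} for large $d$.

\emph{Step 3.} Let $X,Y\in K_{n-1}$ and $a,b\in\C$. Condition on $\F_{n-1}$ and use the circular symmetry of $\xi$. This gives
\begin{align*}
\Delta(X+a\xi,Y+b\xi)={}&\Delta(X,Y)+|a|^2\Theta(Y)+|b|^2\Theta(X)\\
&+2\Re\big(\bar ab\,\E\sigma(\ip{SX}Y-\alpha\ip XY)\big)\\
&+|ab|^2\big((1-\alpha)\E|\xi|^4-1-\tfrac1d\big).
\end{align*}
The last line is nonnegative, because $\E|\xi|^4\ge1+4/d$. Moreover,
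$$\ip{SX}Y-\alpha\ip XY=-\tfrac23\alpha\ip Xw\ip wY.$$
By \eqref{eq:Theta}, the whole expression is at least $\frac23\alpha\,\E\sigma|a\ip Yw-b\ip Xw|^2\ge0$.
\end{proof}

Fix such a choice. Let $P$ be the orthogonal projection onto the closed span of $(\xi_n)$, and put
$$\lambda=0.99,\qquad T=(1+\lambda)P-\lambda I.$$

\begin{lemma}\label{l:norm}
If $d$ is large enough, then $|(Tx|y)|\le1-0.99/d$ whenever $|x|,|y|\le1$ almost surely.
\end{lemma}

\begin{proof}
It suffices to estimate the real part. Put $a=\frac12(x+y)$ and $e=\frac12(x-y)$. Since $|a|^2+|e|^2\le1$,
$$\Re(Tx|y)=(Ta|a)-(Te|e)\le\lambda+(1+\lambda)\|Pa\|_2^2-2\lambda\|a\|_2^2.$$
Here $\|Pa\|_2\le\sup_X\E|a||X|$, where $X$ runs through the unit vectors of $\bigcup_nK_n$. Fix such an $X$ and let $\mu=\E|X|$. From $\Delta(X,X)\ge0$ we get $\E(|X|^2-1)^2\ge2/d$. We have
\begin{equation}\label{eq:sqrt}
\sqrt{1+t}=1+t/2-t^2/8+O(|t|^3)\qquad(t\ge-1).
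\end{equation}
So Lemma~\ref{l:est}$(c)$ gives $\mu=1-O(d^{-1})$ and $\mu^2\le1-\frac1{2d}+O(d^{-3/2})$.

Write $|a|=1-\rho$ with $0\le\rho\le1$. Using $(\E\rho|X|)^2\le\E\rho^2\le\E\rho$, we obtain
$$\lambda+(1+\lambda)(\E|a||X|)^2-2\lambda\E|a|^2\le(1+\lambda)\mu^2-\lambda+\E\rho\big(1+3\lambda-2(1+\lambda)\mu|X|\big).$$
The last bracket equals $3.97-3.98\mu|X|$. For large $d$ it is positive only where $|X|\le0.999$, and this event has probability $O(d^{-2})$ by Lemma~\ref{l:est}$(c)$. Thus $\Re(Tx|y)\le1-0.995/d+O(d^{-3/2})$.
\end{proof}

\begin{lemma}\label{l:test}
Let $d$ be large enough. Let $u,v$ be random unit vectors, let $m,m'\ge0$ satisfy $\E m\le1$ and $\E m'\le1$, and let $k\ge0$. Suppose that
$$|(Tx|y)|\le k\,\big(\E\,m(|x|^2+|\ip xu|^2)\big)^{1/2}\big(\E\,m'(|y|^2+|\ip yv|^2)\big)^{1/2}$$
for all bounded $x,y$. Then $k\ge1-0.98/d$.
\end{lemma}

\begin{proof}
After multiplying $v$ by a unimodular function, we may assume that $(u,v)$ is a pair. Put $z_n=(u_n-v_n)/|u_n+v_n|$. Then $z_n\perp w_n$ and $|z_n|\le1$. Moreover, $u_n$ and $v_n$ are $w_n+z_n$ and $w_n-z_n$ multiplied by $|u_n+v_n|/2\le1$. Define
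$$a_n=g_n-\tfrac13\ip{g_n}{w_n}w_n,\qquad e_n=-\ip{g_n}{z_n}w_n.$$
Then
$$\ip{a_n+e_n}{w_n+z_n}=\ip{a_n-e_n}{w_n-z_n}=\tfrac23\ip{g_n}{w_n}.$$
Let $p=\alpha/3$ and $\beta_n=\alpha|z_n|^2\le\alpha$. Given $\F_{n-1}$, the conditional expectations of $|\ip{g_n}{w_n}|^2$, $|a_n|^2$ and $|e_n|^2$ are $p$, $1-\frac59p$ and $\beta_n$. Those of $\ip{a_n}{e_n}$ and $\ip{g_n}{e_n}$ vanish. Set
$$N_n=1-\tfrac19p+\beta_n,\qquad x_n=N_n^{-1/2}(a_n+e_n),\qquad y_n=N_n^{-1/2}(a_n-e_n).$$
These vectors are uniformly bounded, and
$$\E\big(|x_n|^2+|\ip{x_n}{u_n}|^2\mid\F_{n-1}\big)\le1,\qquad\E\big(|y_n|^2+|\ip{y_n}{v_n}|^2\mid\F_{n-1}\big)\le1.$$
Pass to a subsequence along which $(u_n,v_n)\to(u,v)$ in probability. Since $\E(m\mid\F_{n-1})\to m$ in $L^1$, we have $\limsup\E\,m(|x_n|^2+|\ip{x_n}u|^2)\le1$, and similarly for $y_n$. Hence $k\ge\inf_n\Re(Tx_n|y_n)$.

Both $x_n$ and $y_n$ are orthogonal to $\xi_j$ for $j\ne n$, and
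$$(x_n|\xi_n)=(y_n|\xi_n)=(1-\tfrac13p)\,\E\big(\sigma_n^{1/2}N_n^{-1/2}\big).$$
By \eqref{eq:sqrt} and Lemma~\ref{l:est}$(b)$, $\E\sigma_n^{1/2}\ge1-\frac3{16d}-O(d^{-3/2})$. It follows that
\begin{align*}
(Px_n|y_n)&\ge1-\tfrac3{8d}-\tfrac59p-\E\beta_n-O(d^{-3/2}),\\
(x_n|y_n)&=\E\frac{1-\frac59p-\beta_n}{N_n}=1-\tfrac49p-2\E\beta_n+O(d^{-2}).
\end{align*}
Consequently
$$(Tx_n|y_n)\ge1-\frac1d\Big(\frac{3(1+\lambda)}8+\frac{5+\lambda}{27}+1-\lambda\Big)-O(d^{-3/2}).$$
The number in parentheses is less than $0.979$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\delta$ be the constant of Proposition~\ref{p:second}, and put $G=\max\{2.9,\,3-\delta/2\}<3$. We may assume $\|V\|=1$. On the JB$^*$-triple $Z=E\oplus^{\ell_\infty}\overline F$ consider the hermitian form
$$b\big((x,y),(x',y')\big)=\tfrac12\big(V(x,y')+\overline{V(x',y)}\big).$$
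Its norm is at most $1$. We apply Proposition~\ref{p:first} if $\kappa(b)\le2-\delta$, and Proposition~\ref{p:second} otherwise. In both cases $b\le\|\cdot\|^2_\chi$ for some $\chi\in Z^*$ with $\|\chi\|\le G$.

Write $\chi(x,y)=\varphi(x)+\overline{\psi(y)}$ with $\varphi\in E^*$ and $\psi\in F^*$. Then $\|\varphi\|+\|\psi\|\le G$ and
$$\Re V(x,y)\le\|x\|_\varphi^2+\|y\|_\psi^2.$$
By homogeneity, $|V(x,y)|\le2\|x\|_\varphi\|y\|_\psi$. In particular $\varphi$ and $\psi$ are nonzero. Since $2\sqrt{\|\varphi\|\|\psi\|}\le G$, normalizing them gives \eqref{eq:BF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Fix $d$ large enough for Section~\ref{s:example}, and let $W=L^\infty(\Omega,M_d)$. With $\mathbf e$ the first basis vector of $\C^d$, define
$$V(x,y)=\big(T(x\mathbf e)\,\big|\,\overline{y\mathbf e}\big)\qquad(x,y\in W).$$
This bilinear form is separately weak$^*$-continuous, and $\|V\|\le1-0.99/d$ by Lemma~\ref{l:norm}. Suppose that \eqref{eq:BF} holds for some $G$ and some $\varphi,\psi\in W^*$ of norm at most one.

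We may assume that $\varphi$ and $\psi$ are normal. Indeed, let $\pi:W^{**}\to W$ be the canonical normal homomorphism, and let $z\in W^{**}$ be the central projection with $W_*=zW^*$. The Kaplansky density theorem, applied in one variable at a time, extends \eqref{eq:BF} to the form $V(\pi\cdot,\pi\cdot)$ on $W^{**}$. For $x\in W$ we have $\pi(zx)=x$ and $\|zx\|_\varphi=\|x\|_{z\varphi}$. So $\varphi,\psi$ may be replaced by $z\varphi,z\psi$.

Write $\varphi(x)=\E\tr(D^*x)$ with $\E\tr|D|\le1$. The polar decomposition of $D$ gives
$$\|x\|_\varphi^2=\tfrac12\E\tr\big(|D|x^*x+|D^*|xx^*\big).$$
Let $s_1\ge s_2$ be the two largest singular values of $D$, let $m=\tr|D|$, and let $u$ be a measurable unit eigenvector of $|D^*|$ for $s_1$. If $x=\xi\mathbf e^*$ with $\xi\in L^\infty(\Omega,\C^d)$, then
$$2\|x\|_\varphi^2\le\E\big((s_1+s_2)|\xi|^2+(s_1-s_2)|\ip\xi u|^2\big)\le\E\,m\big(|\xi|^2+|\ip\xi u|^2\big).$$
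The same argument applies to $\psi$ and $y=\bar\xi\mathbf e^*$, after conjugating the eigenvector. Thus the hypothesis of Lemma~\ref{l:test} holds with $k=G\|V\|/2$. We conclude that
$$G\ge2\,\frac{d-0.98}{d-0.99}.$$
The right-hand side is greater than $2$, and any number strictly between the two has the property stated in the theorem.
\end{proof}

\begin{remark}
On a C$^*$-algebra, $\|\cdot\|_\varphi$ is a seminorm of the kind appearing in \eqref{eq:Ha} whose two states are linked by the partial isometry $s(\varphi)$. Theorem~\ref{t:lower} shows that this link strictly increases the optimal constant for bilinear forms. By \cite{KPP}, it does not increase the infimum of the constants in the little Grothendieck inequality.
\end{remark}

\begin{remark}
The distances from $2$ and from $3$ given by our proofs could be computed, but they are very small and we have not tried to optimize them. The optimal constant in \eqref{eq:BF} remains unknown, and we do not know whether it is the same for C$^*$-algebras and for JB$^*$-triples.
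\end{remark}

\end{document}
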